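\documentclass[12pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ux}{{\underline x}}
\newcommand{\ox}{{\overline x}}
\newcommand{\hs}{{\hat s}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The number of fronts in parabolic equations containing hysteresis with diffusive thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the sign changes (fronts) in the patterns of the Gurevich--Rachinskii model, a reaction-diffusion system with non-ideal relays whose thresholds diffuse at a rate $D$. If enough of the population starts within distance $\varepsilon$ of the largest threshold, then at least $c\log(1/(\varepsilon+\sqrt D))-C$ permanent fronts appear, for any amount of nutrient. If the amount of nutrient is below a fixed bound and the initial density is close to the delta function, then the number of fronts is $\log(1/D)/(2\log\lambda_*)+O(1)$, where $\lambda_*>1$ is an absolute constant. The fronts approach a geometric progression with ratio $\lambda_*$.
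\end{abstract}

\section{Introduction}

A bacterium with a bi-stable genetic switch carries a record of its past environment. The classical example is the {\em lac-operon} of {\em E.~coli}, which is turned on and off at two different concentrations of the inducer \cite{NW}. The simplest mathematical description of such a switch is the non-ideal relay. Colonies of identical relays coupled to substances that diffuse in space go back to Hoppensteadt and J\"ager \cite{HJ}; see \cite{CGT} for a survey.

In the model of \cite{FGMR,GR13}, it is the switching threshold that diffuses. Bacteria of two phenotypes compete for two nutrients, and each bacterium chooses its phenotype according to a relay with its own threshold. Gurevich and Rachinskii proved that the model is well posed \cite{GR13} and that it forms patterns \cite{GR15}. The main theorem of \cite{GR15} says that the phenotype, as a function of the threshold, acquires arbitrarily many permanent sign changes when the diffusion coefficient $D$ tends to zero and the initial density tends to the delta function at the largest threshold. No rate is given. In \cite{GR16}, the same authors found the limiting positions and formation times of a fixed number of these fronts on a fixed time interval. That result requires the amount of nutrient to vanish together with $D$, and it applies as long as a certain recursive algorithm does not terminate. To our knowledge, neither a growth rate nor an upper bound for the total number of fronts has been established.

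We prove a logarithmic lower bound for every amount of nutrient, under a weaker concentration assumption than that of \cite{GR15}. For amounts of nutrient below a bound independent of $D$, we then determine the number of fronts up to a bounded error, uniformly for all large times. We also describe the positions of all the fronts. This shows that the lower bound has the optimal order and, in this regime, answers the question about the asymptotics of later fronts raised at the end of \cite{GR15}.

Two ingredients come from the earlier work. The observation that relays stop switching once they carry less than half of the population is essentially \cite[Lemma~5.5]{GR15}. The alternating sums of error functions below, and the tangency rule for placing a front, appear in \cite[Section~4.3]{GR16}. Our main new tools are a comparison principle for the ratios of consecutive fronts, obtained by counting zeros of exponential sums, and a stability theorem for the limiting geometric pattern. The constant $\lambda_*$ is analogous to the critical parameter of the partial theta function, which is also tied to a double zero and to an extremal recursion \cite{KLV,KS}. We use no results of those two papers.

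Section~\ref{secModel} recalls the model, and Section~\ref{secMain} states the two theorems. Section~\ref{secHeat} compares the density with solutions of the heat equation. The lower bound is proved in Section~\ref{secProof1}. In Section~\ref{secAdm}, we construct $\lambda_*$ and prove the comparison and stability results. They are applied in Section~\ref{secProof2} to prove the exact asymptotics.

\section{Model description}\label{secModel}

\subsection{Model setting}

Fix $0<\ux<\ox<1/2$ and put $\ell=\ox-\ux$, $\mu=1/2-\ox$. Let $u(x,t)$ be the density of bacteria with thresholds $\pm x$, where $x\in[\ux,\ox]$. Let $v(t)$ be the total amount of the two nutrients and $w(t)+1/2$ the share of the first one. The phenotype $r(x,t)\in\{-1,1\}$ is the state of a non-ideal relay with input $w$. It equals $r_0(x)$ if $|w|<x$ on $[0,t]$. Otherwise, it equals the sign of $w$ at the last moment in $[0,t]$ at which $|w|\ge x$. The system is
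\begin{equation}\label{system}
\left\{
\begin{aligned}
&u_t=Du_{xx}+\left(\tfrac12+wr\right)uv,\qquad u_x|_{x=\ux}=u_x|_{x=\ox}=0,\\
&\dot v=-\left(\tfrac12U+w\cP\right)v,\\
&\dot w=-\left(\tfrac14-w^2\right)\cP,
\end{aligned}\right.
\end{equation}
where $U(t)=\int_\ux^\ox u\,dx$ and $\cP(t)=\int_\ux^\ox ur\,dx$. The initial data always satisfy
\begin{equation}\label{data}
0\le u_0\in W_2^1(\ux,\ox),\quad \int_\ux^\ox u_0\,dx=1,\quad v_0\ge0,\quad |w_0|\le\ox,\quad r_0\text{ is simple}.
\end{equation}
Here a configuration is called {\em simple} if it is a step function with finitely many sign changes. The points of sign change are the {\em fronts}. We identify configurations that agree almost everywhere.

\subsection{Well-posedness}

We use the following result of \cite{GR13}, in the form given in \cite[Theorem~2.1]{GR15}.

\begin{theorem}\label{thWP}
Problem \eqref{system}, \eqref{data} has a unique global solution such that $u\in W_2^{2,1}$ on bounded time intervals, $v,w\in C^1$, and $t\mapsto r(\cdot,t)$ is continuous in $L_2$. The configuration $r(\cdot,t)$ is simple for every $t$, and
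$$
u\ge0,\qquad 1\le U\le1+v_0,\qquad 0\le v\le v_0e^{-\mu t},\qquad |w|\le\ox.
$$
\end{theorem}

Let $Z(w)=\log\frac{1+2w}{1-2w}$. The last equation in \eqref{system} reads $\frac d{dt}Z(w)=-\cP$. Hence,
\begin{equation}\label{swing}
\Big|\int_a^b\cP\,dt\Big|\le L:=2Z(\ox),\qquad 0\le a<b.
\end{equation}
If the relay with threshold $x$ switches to the state $\sigma$ at a moment $t>0$, then $\sigma w(t)=x$ and $\sigma\dot w(t)\ge0$. Since $w\in C^1$, this gives the following rule.

\medskip\noindent
{\bf (S)} {\em Suppose that relays with thresholds at least $x$ switch to the state $\sigma$ at the moment $t$, or at moments tending to $t$. Then $\sigma\cP(t)\le0$, and $r(x',t)=\sigma$ for all $x'\le x$.}
\medskip

From now on, we label relays by $\xi=\ox-x\in[0,\ell]$ and regard $u$ and $r$ as functions of $(\xi,t)$.

\section{Main results}\label{secMain}

Put $K=(1+v_0)^{2\ox/\mu}$. We will see that $K$ bounds the advantage that one threshold can gain over another through growth.

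\begin{theorem}\label{t1}
Let $v_0\ge0$ and $K/(1+K)<m\le1$. There are $\Lambda>1$ and $C\ge1$, depending only on $m,v_0,\ux,\ox$, with the following property. Suppose that $D>0$, $\varepsilon\in(0,\ell]$, and
\begin{equation}\label{conc}
\int_0^\varepsilon u_0\,d\xi\ge m .
\end{equation}
If $C(\varepsilon+\sqrt D)\le q\le1/C$, then the interval $(q,\Lambda q)$ contains a front of $r(\cdot,t)$ for all $t\ge Cq^2/D$. Consequently, for all $t\ge1/D$, the number of fronts is at least
$$
\frac1{\log\Lambda}\,\log\frac1{\varepsilon+\sqrt D}-\frac{2\log C}{\log\Lambda}.
$$
If $m\ge9K/(1+9K)$, one can take $\Lambda=4$.
\end{theorem}

The assumption in \cite[Theorem~3.1]{GR15} is that $u_0\le\varepsilon$ for $\xi>\varepsilon$, which gives \eqref{conc} with $m=1-\ell\varepsilon$. For $v_0=0$, our condition is $m>1/2$, and it cannot be weakened. Indeed, let $u_0$ be even and $r_0$ odd about $\xi=\ell/2$, with a single front, and let $w_0=0$. Then $w\equiv0$ and no relay ever switches.

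To state the second theorem, we define two absolute constants. Start with $G_0\equiv1$ and $q_1=1$, and set
$$
G_n(s)=2\erfc(q_ns)-G_{n-1}(s).
$$
For $n\ge2$, let $q_n$ be the largest number for which $G_n\ge0$ between $0$ and the first positive zero of $G_{n-1}$. We prove in Section~\ref{secAdm} that the ratios $\lambda_n=q_n/q_{n-1}$ decrease to a limit $\lambda_*>1$. We also prove that the first positive zero $y_*$ of
\begin{equation}\label{Gstar}
G_*(y)=1-2\sum_{j=0}^\infty(-1)^j\erf(y\lambda_*^{-j})
\end{equation}
is a double zero. Non-rigorous computation gives $\lambda_2\approx3.13$, $\lambda_3\approx1.82$, $\lambda_4\approx1.59$, $\lambda_*\approx1.44$, and $y_*\approx1.7$. These values are not used in the proofs.

Let $\cS_\tau$ be the Neumann heat semigroup on $(0,\ell)$ with unit diffusion, and let $\varphi(\cdot,\tau)=\cS_\tau\delta_0$, where $\delta_0$ is the unit mass at $\xi=0$. For a signed measure $f$ on $[0,\ell]$ with total mass zero, put $\|f\|_*=\int_0^\ell|f([0,\xi])|\,d\xi$.

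\begin{theorem}\label{t2}
There are $\delta,C>0$ and $\theta\in(0,1)$, depending only on $\ux,\ox$, with the following property. Let $r_0\equiv1$, $w_0\ge0$, $D>0$, $\tau_0\ge0$, and
\begin{equation}\label{small}
v_0\le\delta,\qquad h:=\sqrt{D+\tau_0}\le\delta,\qquad \|u_0-\varphi(\cdot,\tau_0)\|_*\le\delta\sqrt D .
\end{equation}
Take any $T\ge1/D$. Let $q_1<\dots<q_N$ be the fronts of $r(\cdot,T)$, and put $q_{N+1}=\ell$. Let $t_n$ be the least moment such that no relay in $(0,q_{n+1})$ switches during $(t_n,T]$. Then
\begin{equation}\label{count}
\Big|N-\frac{\log(1/h)}{\log\lambda_*}\Big|\le C .
\end{equation}
Moreover, $C^{-1}h\lambda_*^n\le q_n\le Ch\lambda_*^n$ for $1\le n\le N$, and
\begin{equation}\label{geom}
\Big|\frac{q_n}{q_{n-1}}-\lambda_*\Big|+\Big|\frac{q_n}{2\sqrt{Dt_n+\tau_0}}-y_*\Big|^2\le C(\theta^n+q_n),\qquad 2\le n\le N.
\end{equation}
The fronts in $(0,1/C)$ do not depend on $T$.
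\end{theorem}

With $\tau_0=0$, the theorem covers the initial densities of \cite{GR15} whenever $\varepsilon\le\delta\sqrt D/2$, and it gives
$$
N=\frac{\log(1/D)}{2\log\lambda_*}+O(1).
$$
With $u_0=\varphi(\cdot,\tau_0)$ and $\tau_0$ a small multiple of $\varepsilon^2$, it shows that the order of the bound in Theorem~\ref{t1} is optimal in both $\varepsilon$ and $D$.

\begin{remark}
For large $v_0$, we prove only the lower bound of Theorem~\ref{t1}. We do not know whether \eqref{count} remains true in that case. The smallness of $v_0$ is needed to compare the first few fronts with those of a Gaussian density.
\end{remark}

\section{Comparison with the heat equation}\label{secHeat}

The operator $\cS_\tau$ acts by convolution with the Gaussian of variance $2\tau$, followed by folding the line onto $[0,\ell]$. In particular, it displaces mass by at most $\sqrt{2\tau}$ on average. Let
$$
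\psi(\xi,\tau)=(\pi\tau)^{-1/2}e^{-\xi^2/(4\tau)},\qquad \xi>0,
$$
and extend $\varphi$ by zero for $\xi>\ell$. The folding description gives
\begin{equation}\label{fold}
\varphi\ge\psi\ \text{ on }(0,\ell),\qquad \|\varphi-\psi\|_{L_1(0,\infty)}=2\erfc\frac{\ell}{2\sqrt\tau}\le C\sqrt\tau .
\end{equation}
It also gives $\|\cS_\tau\delta_\xi-\cS_\tau\delta_{\xi'}\|_{L_1}\le|\xi-\xi'|\tau^{-1/2}$. Therefore, for $f$ of total mass zero,
\begin{equation}\label{smooth}
\|\cS_\tau f\|_{L_1}\le\tau^{-1/2}\|f\|_*,\qquad \|f\|_*\le\int\xi\,d|f| .
\end{equation}
The cosine expansion of the kernel shows that, for every probability measure $f$,
\begin{equation}\label{sup}
\cS_\tau f\le(\pi\tau)^{-1/2}+\ell^{-1}.
\end{equation}

We work with the normalized density $p=u/U$. The growth rate $a=(\frac12+wr)v$ lies between $\mu v$ and $(1-\mu)v$, and $\dot U/U=\int ap\,d\xi$. Hence,
\begin{equation}\label{eqp}
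p_t=Dp_{\xi\xi}+g,\qquad \int_0^\ell g\,d\xi=0,\qquad |g|\le vp .
\end{equation}
By Duhamel's formula,
\begin{equation}\label{duh}
\|p(\cdot,t)-\cS_{D(t-t')}p(\cdot,t')\|_{L_1}\le\mu^{-1}v_0e^{-\mu t'},\qquad t\ge t'\ge0.
\end{equation}
With $I=\int_0^tv\,dt$, the comparison principle gives $e^{\mu I}\cS_{Dt}u_0\le u\le e^{(1-\mu)I}\cS_{Dt}u_0$. Integrating the lower bound, we find $e^{\mu I}\le1+v_0$. Since $1-2\mu=2\ox$, it follows that
\begin{equation}\label{select}
p(\cdot,t)=k_t\,\cS_{Dt}u_0,\qquad\text{where}\quad \sup k_t\le K\inf k_t\le K.
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{secProof1}

\subsection{Observation moments}

\begin{lemma}\label{lObs}
There are $\Lambda,C,\gamma>0$ such that, for every $q$ as in Theorem~\ref{t1}, one can find $0<T_0<T_1\le Cq^2/D$ satisfying $2\gamma(T_1-T_0)>L$ and
\begin{equation}\label{obs}
\int_0^qp\,d\xi<\frac12\quad(t\ge T_0),\qquad \int_q^{\Lambda q}p\,d\xi\ge\frac12+\gamma\quad(T_0\le t\le T_1).
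\end{equation}
\end{lemma}

\begin{proof}
The number $m'=m/(m+K(1-m))$ exceeds $1/2$. Choose $y\in(0,0.4)$ and $\Lambda$ with $m'(\erf\Lambda y-\erf y)>1/2$. If $m\ge9K/(1+9K)$, then $m'\ge0.9$, and we may take $y=0.3$, $\Lambda=4$. Choose $\gamma\in(0,0.01)$ and $b>1$ such that
$$
m'(\erf\Lambda y'-\erf y')\ge\tfrac12+3\gamma,\qquad y/b\le y'\le y .
$$
Fix $t'>0$ with $\mu^{-1}v_0e^{-\mu t'}\le\gamma$. By \eqref{conc}, Markov's inequality, and \eqref{select}, there is $A$, independent of $D$ and $\varepsilon$, such that $p(\cdot,t')$ has mass at least $m'-\gamma/2$ in $[0,\varepsilon+A\sqrt D]$. Set
$$
T_0=t'+\frac{q^2}{4y^2D},\qquad T_1=t'+\frac{b^2q^2}{4y^2D}.
$$
For large $C$, we have $T_1\le Cq^2/D$, $2\gamma(T_1-T_0)>L$, and $q\le\min(\ell/50,\ell/\Lambda)$.

By \eqref{sup} and \eqref{duh}, the first integral in \eqref{obs} is at most $2y/\sqrt\pi+q/\ell+\gamma<1/2$. Let $t\in[T_0,T_1]$, $\tau=D(t-t')$, and $y'=q/(2\sqrt\tau)$. By \eqref{fold}, \eqref{smooth}, and \eqref{duh}, the second integral is at least
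$$
\Big(m'-\frac\gamma2\Big)\Big(\erf\Lambda y'-\erf y'-\frac{\varepsilon+A\sqrt D}{\sqrt\tau}\Big)-\gamma .
$$
This is at least $1/2+\gamma$ if $C$ is large.
\end{proof}

\subsection{Completion of the proof}

Let $B=(q,\Lambda q)$. Suppose that $r(\cdot,t)$ is constant on $B$ for every $t\in[T_0,T_1]$. By continuity in $L_2$, the constant $\sigma$ does not depend on $t$. Then \eqref{obs} gives $\sigma\cP\ge2\gamma$ on $[T_0,T_1]$, contrary to \eqref{swing}. So $B$ contains a front at some moment of $[T_0,T_1]$.

Suppose that $r$ later becomes constant on $B$, and let $t$ be the first such moment and $\sigma$ the constant. Relays in $B$ switch to $\sigma$ at $t$ or at moments tending to $t$. By (S), we have $r(\cdot,t)=\sigma$ on $(q,\ell)$ and $\sigma\cP(t)\le0$. This contradicts the first inequality in \eqref{obs}. Thus, $B$ contains a front for all $t\ge T_1$. The count follows by taking $q=C(\varepsilon+\sqrt D)\Lambda^i$, $i=0,1,\dots$. \qed

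\section{Admissible sequences and the constant $\lambda_*$}\label{secAdm}

This section is independent of system \eqref{system}. For $0<q_1<\dots<q_n$, put $G_0\equiv1$ and
\begin{equation}\label{Gn}
G_j(s)=2\erfc(q_js)-G_{j-1}(s)=1-2\sum_{k=1}^j(-1)^{j-k}\erf(q_ks).
\end{equation}
Let $r_j$ equal $(-1)^k$ on $(q_k,q_{k+1})$ for $0\le k<j$, where $q_0=0$, and $(-1)^j$ on $(q_j,\infty)$. Then
\begin{equation}\label{transform}
G_j(s)=(-1)^j\,\frac{2s}{\sqrt\pi}\int_0^\infty r_j(\xi)e^{-\xi^2s^2}\,d\xi,\qquad s>0 .
\end{equation}
In particular, $|G_j|<1$ for $s>0$ and $j\ge1$. We also write
$$
E_k(s)=q_ke^{-q_k^2s^2},\qquad f_j=\sum_{k=1}^j(-1)^{j-k}E_k=-\frac{\sqrt\pi}4\,G_j' .
$$
We repeatedly use the following case of Descartes' rule \cite[Part~V]{PS}: a nontrivial combination of $j$ distinct real exponentials has at most $j-1$ real zeros, counted with multiplicity. It is applied in the variable $s^2$.

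\subsection{Zeros and depths}

\begin{definition}
The sequence $q_1<\dots<q_n$ is {\em admissible} if there are $s_1>\dots>s_n>0$ with $G_j(s_j)\le0$ for all $j$.
\end{definition}

\begin{lemma}\label{lZeros}
Let the sequence be admissible and $2\le j\le n$. Then $f_j$ has exactly $j-1$ positive zeros, all simple. Let $\hs_j$ be the smallest one, and put $\hs_1=\infty$. On $[0,s_{j-1}]$, the function $G_j$ decreases up to $\hs_j$, then increases, and then possibly decreases to a positive value. Furthermore, $G_j(\hs_j)\le0$, and
\begin{equation}\label{order}
G_{j-1}>0\ \text{ on }[0,\max(s_j,\hs_j)],\qquad \max(s_j,\hs_j)<\hs_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $i<j$, we have
\begin{equation}\label{alt}
(-1)^{j-i}G_j(s_i)=G_i(s_i)-2\sum_{k=i+1}^j(-1)^{k-i-1}\erfc(q_ks_i)<0,
\end{equation}
because the terms of the sum decrease. So the values of $G_j$ at $0<s_j<s_{j-1}<\dots<s_1$ are successively positive, nonpositive, positive, negative, and so on. Hence, $f_j$ takes alternating signs at points of the $j$ intervals between them. This gives $j-1$ zeros, and there can be no more. The first zero is less than $s_{j-1}$, and the third, if it exists, is greater. This proves the description of $G_j$.

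It follows that $\{G_j\le0\}\cap[0,s_{j-1}]$ is an interval containing $s_j$ and $\hs_j$. The set $\{G_1\le0\}$ is an interval too. Since $G_j+G_{j-1}>0$, the points $s_j$ and $\hs_j$ lie to the left of the corresponding interval for $G_{j-1}$. This proves \eqref{order}.
\end{proof}

We call $\epsilon_j=-G_j(\hs_j)\in[0,1)$, $j\ge2$, the {\em depths} of the sequence. By \eqref{order}, we may always take $s_j=\hs_j$ for $j\ge2$, with $s_1$ as large as we wish.

Given $q_1$ and $\epsilon_2,\dots,\epsilon_n\in[0,1)$, there is exactly one admissible sequence with these depths. Indeed, suppose that $q_1,\dots,q_{n-1}$ have been found, and consider
$$
\inf_{0\le s\le\hs_{n-1}}\big(2\erfc(qs)-G_{n-1}(s)\big),\qquad q\ge q_{n-1}.
$$
This continuous function of $q$ is positive at $q=q_{n-1}$ by \eqref{order}, and it decreases strictly to $-1$. It equals $-\epsilon_n$ at exactly one point $q_n$. The infimum is then attained at an interior point, so the extended sequence is admissible. As $f_j'(\hs_j)\ne0$, the implicit function theorem shows that the sequence depends smoothly on the depths. By scaling, the ratio
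$$
R_n(\epsilon_2,\dots,\epsilon_n)=q_n/q_{n-1}
$$
does not depend on $q_1$. The recursion of Section~\ref{secMain} produces the sequence with zero depths, so $\lambda_n=R_n(0,\dots,0)$.

\subsection{A comparison principle}

\begin{lemma}\label{lPos}
Let $q_1<\dots<q_n$ be admissible, let $\rho_1,\dots,\rho_n$ be real numbers, and put $H_j=\sum_{k=1}^j(-1)^{j-k}\rho_kE_k$. If $H_j(\hs_j)\ge0$ for $2\le j\le n$, then $\rho_1\le\rho_2\le\dots\le\rho_n$.
\end{lemma}

\begin{proof}
The numbers $\rho_2,\dots,\rho_n$ are determined from $\rho_1$ and the $H_j(\hs_j)$ by a triangular system. By continuity, we may assume that all $H_j(\hs_j)$ are positive.

At $s=\hs_{k+1}$, we have $E_{k+1}=f_k=E_k-f_{k-1}\le E_k$, where $f_0=0$. Since $E_{k+1}/E_k$ decreases,
\begin{equation}\label{tail}
E_{k+1}(s)\le E_k(s),\qquad s\ge\hs_{k+1}.
\end{equation}
Suppose that $\rho_1<\dots<\rho_i$ for some $i<n$, and put $J_i=H_i-\rho_if_i$. Then $J_1=0$. If $i\ge2$, then $J_i$ is a combination of $E_1,\dots,E_{i-1}$ only, so it has at most $i-2$ zeros. For $2\le j\le i$, the equality $f_j(\hs_j)=0$ gives
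$$
(-1)^{i-j}J_i(\hs_j)=H_j(\hs_j)+\sum_{k=j+1}^i(-1)^{k-j-1}(\rho_i-\rho_k)E_k(\hs_j)>0 .
$$
Here the terms of the sum decrease, by \eqref{tail} and the induction hypothesis. Thus, all $i-2$ zeros of $J_i$ lie between $\hs_i$ and $\hs_2$, and $J_i>0$ on $[0,\hs_i]$. Finally,
$$
H_{i+1}-\rho_if_{i+1}=(\rho_{i+1}-\rho_i)E_{i+1}-J_i .
$$
Evaluating at $\hs_{i+1}$, we obtain $\rho_{i+1}>\rho_i$.
\end{proof}

\begin{lemma}\label{lComp}
The function $R_n$ is nondecreasing in each argument, and for $n\ge3$,
\begin{equation}\label{restart}
R_n(\epsilon_2,\epsilon_3,\dots,\epsilon_n)\le R_{n-1}(\epsilon_3,\dots,\epsilon_n).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_k=\partial\log q_k/\partial\epsilon_i$. Differentiate $G_j(\hs_j)=-\epsilon_j$ and use $G_j'(\hs_j)=0$. The result is $\frac4{\sqrt\pi}\hs_jH_j(\hs_j)=\delta_{ij}$. Lemma~\ref{lPos} gives $\rho_n\ge\rho_{n-1}$, which is the first claim.

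Now take an admissible sequence $q_2<\dots<q_n$ of length $n-1$ with depths $\epsilon_3,\dots,\epsilon_n$, and insert a small $q_1$ in front of it. This changes the functions \eqref{Gn} by $\pm2\erf(q_1s)$, which tends to zero locally in $C^2$ as $q_1\to0$. By the implicit function theorem, we can change $q_3,\dots,q_n$ by $o(1)$ so that the local minima keep the values $-\epsilon_3,\dots,-\epsilon_n$. The new sequence is admissible: take $s_1=q_1^{-1}$, $s_2=q_1^{-1/2}$, and the points of these minima. Its depths are $\epsilon_2',\epsilon_3,\dots,\epsilon_n$, and $\epsilon_2'\to1$ because $G_2(s_2)\to-1$. So $R_n$ tends to the right-hand side of \eqref{restart} as its first argument tends to $1$. Monotonicity completes the proof.
\end{proof}

Consequently, $\lambda_n$ decreases to a limit $\lambda_*\ge1$, and every admissible sequence satisfies
\begin{equation}\label{sandwich}
\lambda_*\le q_n/q_{n-1}\le R_k(\epsilon_{n-k+2},\dots,\epsilon_n),\qquad 2\le k\le n.
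\end{equation}

\subsection{The limit profile}

For the rest of this section, $\{q_n\}$ is the infinite sequence with zero depths, and $y_n=q_n\hs_n$.

\begin{lemma}\label{lProfile}
We have $\lambda_*>1$. The numbers $y_n$ converge to the first positive zero $y_*$ of the function \eqref{Gstar}. Moreover, $G_*'(y_*)=0$, $G_*''(y_*)>0$, and $G_*>0$ on $[0,\lambda_*y_*]\setminus\{y_*\}$.
\end{lemma}

\begin{proof}
{\em Step 1: a minorant for $f_n$.} Let $n\ge3$, $\Delta=q_n^2-q_{n-1}^2$, and
$$
\chi_n(s)=E_n(s)\big(1-e^{\Delta(s^2-\hs_n^2)}\big).
$$
Define $\kappa_n>0$ by $f_n'(\hs_n)=\kappa_n\chi_n'(\hs_n)$. We claim that $f_n\ge\kappa_n\chi_n$ from $s=0$ up to the second zero of $f_n$.

Regard $X=f_n/E_n$ as a function of $\eta=s^2$, with zeros $\eta_1<\eta_2<\dots<\eta_{n-1}$. The functions $X'$ and $(e^{-\Delta\eta}X')'$ consist of $n-1$ and $n-2$ exponentials. So the zeros provided by Rolle's theorem are all their zeros. It follows that $-e^{-\Delta\eta}X'$ is positive and decreasing up to the first zero of $X'$, which lies in $(\eta_1,\eta_2)$. From there to $\eta_2$, it is negative. Its value at $\eta_1$ is therefore a lower bound to the left of $\eta_1$ and an upper bound on $[\eta_1,\eta_2]$. Integration from $\eta_1$ proves the claim.

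Put $A_n=\erfc(q_{n+1}\hs_n)$, so that $G_n(\hs_{n-1})=2A_{n-1}$. The function $a\mapsto a\int_{\hs_n}^\infty e^{-a(s^2-\hs_n^2)}ds$ increases, as the substitution $z=a(s^2-\hs_n^2)$ shows. Hence, by the claim and Lemma~\ref{lZeros},
\begin{equation}\label{ampl1}
A_{n-1}\le\frac{2\kappa_n}{\sqrt\pi}\int_{\hs_n}^\infty(-\chi_n)\,ds\le\kappa_n(\lambda_n^2-1)\erfc y_n .
\end{equation}
Since $G_{n+1}\ge0$ on $[0,\hs_n]$, we also have
\begin{equation}\label{ampl2}
\erfc(q_{n+1}s)\ge\frac12G_n(s)\ge\frac{2\kappa_n}{\sqrt\pi}\int_s^{\hs_n}\chi_n(s')\,ds',\qquad 0\le s\le\hs_n .
\end{equation}

{\em Step 2: $\lambda_*>1$.} Suppose that $\lambda_n\to1$. From
$$
\erfc y_n=\tfrac12G_{n-1}(\hs_n)\le\tfrac12G_{n-1}(\hs_{n+1})=\erf(q_{n+1}\hs_{n+1})-\erf(q_n\hs_{n+1})\le\log\lambda_{n+1},
$$
we get $y_n\to\infty$. Use \eqref{ampl2} at the point where $q_n^2(\hs_n^2-s^2)=3$, and recall that $\erfc y\sim e^{-y^2}/(\sqrt\pi y)$. The left-hand side is $(e^3+o(1))A_n$. After the substitution $z=q_n^2(\hs_n^2-s'^2)$, the right-hand side becomes
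$$
(1+o(1))\,\kappa_n(\lambda_n^2-1)\erfc y_n\int_0^3ze^z\,dz,\qquad\text{where}\quad \int_0^3ze^z\,dz=2e^3+1 .
$$
Together with \eqref{ampl1}, this gives $A_n\ge2A_{n-1}$ for all large $n$. That is impossible, since $0<A_n<1$.

{\em Step 3: passage to the limit.} By dominated convergence, $G_n(y/q_n)\to G_*(y)$ locally uniformly in the complex plane. Also,
\begin{equation}\label{funceq}
G_*(y)+G_*(y/\lambda_*)=2\erfc y .
\end{equation}
The function $Y(y)=G_*(y)-2\sum_{j\ge1}(-1)^{j-1}\erfc(\lambda_*^jy)$ satisfies $Y(\lambda_*y)=-Y(y)$. It is the transform \eqref{transform} of a function with values $\pm1$, so $Y\not\equiv0$ by uniqueness for the Laplace transform. Hence, $G_*$ takes negative values, and the sequence $y_n$ is bounded.

If $y_*$ is a limit point of $y_n$, then $G_*$ is nonincreasing on $[0,y_*]$, and $G_*(y_*)=G_*'(y_*)=0$. By analyticity, $y_*$ is the first zero of $G_*$, so $y_n\to y_*$. On $[\hs_n,\hs_{n-1}]$, the function $G_n$ is nonnegative and unimodal. Thus, $G_*$ has these properties on $[y_*,\lambda_*y_*]$, and $G_*(\lambda_*y_*)>0$ by \eqref{funceq}. Another zero in this interval would force $G_*$ to vanish on a subinterval, which is impossible. Finally, \eqref{ampl1} shows that $\kappa_n$ is bounded away from zero. By the definition of $\kappa_n$, this gives $G_*''(y_*)>0$.
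\end{proof}

\subsection{Stability of the limit profile}

From now on, $\lambda=\lambda_*$. Put
$$
\omega_j(y)=\lambda^{-j}e^{-y^2\lambda^{-2j}},\qquad W(z)=\sum_{j\ge0}(-z)^j\omega_j(y_*),\qquad V_i(y)=-\sum_{j>i}(-1)^j\omega_j(y).
$$
We have $G_*'=-\frac4{\sqrt\pi}\sum_j(-1)^j\omega_j$. Hence, $W(1)=0$, and the function
$$
V(z):=\frac{W(z)}{1-z}=\sum_{i\ge0}V_i(y_*)z^i
$$
is holomorphic for $|z|<\lambda$. Write $1/V(z)=\sum_{j\ge0}b_jz^j$ near $z=0$.

\begin{lemma}\label{lStab}
There are $C>0$ and $\theta_0<1$ such that $0\le b_j\le C\theta_0^j$.
\end{lemma}

\begin{proof}
{\em Step 1: $b_j\ge0$ and $\sum b_j\lambda^{-2j}<\infty$.} In the notation of Lemma~\ref{lPos}, solve the system $H_j(\hs_j)/q_j=\gamma_j$, $j\ge2$, with $\rho_1=0$. By that lemma,
$$
\rho_n-\rho_{n-1}=\sum_{i=2}^nb_{n,i}\gamma_i,\qquad b_{n,i}\ge0 .
$$
Since $E_{n-j}(\hs_n)/q_n\to\omega_j(y_*)$, we have $b_{n,n-j}\to b_j$ for each fixed $j$. So $b_j\ge0$.

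Now take $\rho_k=q_k^2-q_1^2$. Then $\gamma_j=-f_j'(\hs_j)/(2q_j\hs_j)>0$, and
$$
\gamma_j/q_j^2\to W(\lambda^{-2})=\frac{\sqrt\pi}{8y_*}G_*''(y_*)>0 .
$$
Divide the formula for $\rho_n-\rho_{n-1}$ by $q_n^2$ and apply Fatou's lemma. This gives
$$
W(\lambda^{-2})\sum_{j\ge0}b_j\lambda^{-2j}\le1-\lambda^{-2}.
$$

{\em Step 2: $V>0$ on $[\lambda^{-2},1]$.} The left endpoint was treated in Step 1. For $0\le\alpha<1$ and $a>0$,
$$
\int_0^\infty(e^{-t}-e^{-at})\,t^{-1-\alpha}\,dt=\Gamma(1-\alpha)\,\frac{a^\alpha-1}\alpha ,
$$
where the right-hand side means $\log a$ if $\alpha=0$. Put $a=\lambda^{-2j}$, multiply by $(-1)^j\omega_j(y_*)$, and sum over $j$. The sum converges absolutely under the integral sign. As $W(1)=0$, we find that $V(\lambda^{-2\alpha})$ is a positive multiple of
$$
\int_0^\infty G_*'\Big(\sqrt{y_*^2+t}\Big)\,t^{-1-\alpha}\,dt .
$$
Substitute $\sqrt{y_*^2+t}=y_*e^\eta$ and integrate by parts. The boundary terms vanish because $G_*$ is bounded and has a double zero at $y_*$. We obtain a positive multiple of
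$$
\int_0^\infty G_*(y_*e^\eta)k(\eta)\,d\eta,\qquad k(\eta)=-\frac d{d\eta}\Big[e^{-(1+2\alpha)\eta}(1-e^{-2\eta})^{-1-\alpha}\Big].
$$
The function $k$ is a series of decaying exponentials with positive coefficients, so it is positive and decreasing. By \eqref{funceq},
$$
G_*(\lambda^jy)=(-1)^jG_*(y)+2\sum_{i=1}^j(-1)^{j-i}\erfc(\lambda^iy).
$$
Writing $y=y_*e^\eta$ and $k_j=k(\eta+j\log\lambda)$, we see that the last integral equals
$$
\int_0^{\log\lambda}\Big(G_*(y)\sum_{j\ge0}(-1)^jk_j+2\sum_{i\ge1}\erfc(\lambda^iy)\sum_{j\ge i}(-1)^{j-i}k_j\Big)d\eta .
$$
All the alternating sums are positive, and $G_*\ge0$ on $[y_*,\lambda y_*]$. So the integral is positive.

{\em Step 3.} By Step 1, the radius of convergence of $\sum b_jz^j$ is at least $\lambda^{-2}$. If it is finite, it is a singular point of the sum, by Pringsheim's theorem for series with nonnegative coefficients \cite[Section~7.21]{Ti}. By Step 2, there is no singular point in $[\lambda^{-2},1]$. Hence, the radius exceeds $1$.
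\end{proof}

\section{Proof of Theorem \ref{t2}}\label{secProof2}

We use the notation of Theorem~\ref{t2} and assume $\delta\le1$. The functions $G_n$ and $r_n$, $n\le N+1$, are now built from the fronts of $r(\cdot,T)$. Positive constants $c,C$ do not depend on $D$, $T$, $\delta$, or the initial data.

\subsection{Formation moments}

Put $\Gamma_n(t)=(-1)^n\int_0^\ell r_np\,d\xi$ and $c_0=\min(1,Z(\ux)/2)$.

\begin{lemma}\label{lMoments}
We have $t_0=0$ and $r(\cdot,T)=r_N$. For $1\le n\le N$,
\begin{equation}\label{momA}
t_n-t_{n-1}\ge c_0,\qquad \Gamma_n(t_n)\le0 .
\end{equation}
For $1\le n\le N+1$,
\begin{equation}\label{momB}
\int_a^bU\Gamma_n\,dt\ge-L,\qquad t_{n-1}\le a<b\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le n\le N$ and $t_n>0$. Then relays in $(0,q_{n+1})$ switch at $t_n$ or at moments increasing to $t_n$. Close to $t_n$, they switch to the sign $\sigma$ of $w(t_n)$. After such a switching, the relays just to the left of $q_{n+1}$ are in the state $\sigma$. They keep it until $t_n$, and hence until $T$. So $r(\cdot,T)=\sigma$ on $(q_n,q_{n+1})$. By (S) and the definition of $t_n$,
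$$
r(\cdot,t_n)=r(\cdot,T)\ \text{on }(0,q_{n+1}),\qquad r(\cdot,t_n)=\sigma\ \text{on }(q_n,\ell),\qquad \sigma\cP(t_n)\le0 .
$$
For $n=0$, these relations are contradictory. Therefore, $t_0=0$, the state on $(0,q_1)$ is $1$, and $r(\cdot,T)=r_N$. For $n\ge1$, we then have $t_n>0$, $\sigma=(-1)^n$, and $r(\cdot,t_n)=r_n$. This gives $\Gamma_n(t_n)\le0$.

Next, $(-1)^nw(t_n)\ge\ux$, while $(-1)^nw(t_{n-1})\le0$. As $|\frac d{dt}Z(w)|\le U\le2$, we get $t_n-t_{n-1}\ge c_0$. Finally, for $t\in[t_{n-1},T]$, we have $r(\cdot,t)=r_n$ on $(0,q_n)$. Hence, $(-1)^n\cP\le U\Gamma_n$, and \eqref{momB} follows from \eqref{swing}.
\end{proof}

Set $\tau(t)=Dt+\tau_0$, $s(t)=1/(2\sqrt{\tau(t)})$, $s_n=s(t_n)$ for $n\ge1$, and $s_0=s(c_0)$. Note that $1/2\le hs_0\le C$.

\begin{lemma}\label{lGauss}
For $t\ge c_0$,
\begin{equation}\label{L1}
\|p(\cdot,t)-\varphi(\cdot,\tau(t))\|_{L_1}\le C\delta h\,s(t).
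\end{equation}
If $\delta$ is small, then
\begin{align}
&G_n(s_n)\le C(\delta hs_n+s_n^{-1}),\qquad q_n(s_n+1)\ge c, && 1\le n\le N,\label{A}\\
&G_n(s)\ge-C(hs+s^{-1})\quad\text{for }0<s\le s_{n-1}, && 1\le n\le N+1.\label{B}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqp}, the difference in \eqref{L1} equals
$$
\cS_{Dt}\big(u_0-\varphi(\cdot,\tau_0)\big)+\int_0^t\cS_{D(t-t')}g(\cdot,t')\,dt' .
$$
The first term has norm at most $\delta t^{-1/2}$, and the second has norm at most $\delta/\mu$. By \eqref{select}, we have $\int\xi p(\xi,t')\,d\xi\le Ch(1+\sqrt{t'})$, so $\|g(\cdot,t')\|_*\le C\delta he^{-\mu t'}(1+\sqrt{t'})$. Use \eqref{smooth} for $t'\le t/2$ and the decay of $v$ for $t'\ge t/2$. Then the second term is also bounded by $C\delta h/\sqrt{Dt}$. The total is at most $C\delta\min(1,h/\sqrt{Dt})$, which gives \eqref{L1}.

By \eqref{fold}, \eqref{transform}, and \eqref{L1},
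\begin{equation}\label{GG}
|\Gamma_n(t)-G_n(s)|\le C(\delta hs+s^{-1}),\qquad s=s(t),\ t\ge c_0.
\end{equation}
So the first inequality in \eqref{A} follows from \eqref{momA}. The relation $\Gamma_n(t_n)\le0$ also forces $\int_0^{q_n}p(\xi,t_n)\,d\xi\ge1/2$. With \eqref{sup} and \eqref{L1}, this gives the second inequality.

As $|G_n|\le1$, it suffices to prove \eqref{B} when $\tau=1/(4s^2)\le1/2$. Suppose that $G_n(s)=-\gamma<0$. By \eqref{transform}, $|sG_n'(s)|\le C$. Hence, $G_n\le-\gamma/2$ while $\tau(t)\in[\tau,(1+c\gamma)\tau]$. This interval of time lies in $[t_{n-1},T]$, because $\tau(T)\ge1$. By \eqref{GG}, either $\gamma\le C(\delta hs+s^{-1})$, or $\Gamma_n\le-\gamma/4$ on the whole interval. In the latter case, \eqref{momB} gives $c\gamma^2\tau/(4D)\le L$, so $\gamma\le C\sqrt D\,s\le Chs$.
\end{proof}

\subsection{The first fronts}

In the rest of the proof, $d_n=\log\big(q_n/(\lambda q_{n-1})\big)$ and $y_n=q_ns_n$.

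\begin{lemma}\label{lFirst}
For any $\kappa_1>0$ and $k_0\in\mathbb N$, there is $n_0>k_0$ such that the following holds for all sufficiently small $\delta$. We have $N\ge n_0$ and
$$
|d_n|\le\kappa_1\quad(n_0-k_0<n\le n_0),\qquad |y_{n_0}-y_*|\le\kappa_1,\qquad h/q_{n_0}\le\kappa_1 .
$$
For $n\le n_0$, the numbers $q_n/h$ and $hs_n$ lie between positive constants that depend only on $n_0,\ux,\ox$.
\end{lemma}

\begin{proof}
Put $Q_n=q_n/h$ and $S_n=hs_n$. In this proof, we write $G_n$ as a function of $S=hs$. Suppose that $n-1\le N$, that $Q_{n-1}$ is bounded above, and that $S_{n-1}$ is bounded below; this holds for $n=1$. For a small fixed $S\le S_{n-1}$ and small $h$, we have $G_{n-1}(S)\ge3/4$ and, by \eqref{B}, $G_n(S)\ge-1/4$. So $\erfc(Q_nS)\ge1/4$, and $Q_n$ is bounded. As $Q_{N+1}=\ell/h$, this implies $n\le N$ for small $\delta$. By \eqref{A}, $S_n$ is bounded below and $Q_1\ge c$. Induction proves the last assertion and shows that $N\to\infty$ as $\delta\to0$.

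Thus, any sequence of solutions with $\delta\to0$ has a subsequence along which all $Q_n$ and $S_n$ converge. By Lemma~\ref{lGauss}, the limit satisfies
$$
Q_1\ge c,\qquad S_1\le C,\qquad G_n(S_n)\le0,\qquad G_n(S)\ge-CS\quad(0<S\le S_{n-1}).
$$
The limit is admissible. Indeed, $S_n\ne S_{n-1}$ since $G_n+G_{n-1}>0$. If $Q_n=Q_{n-1}$ for a first index $n$, then $G_n=G_{n-2}$, which is positive on $[0,S_{n-1}]$ by \eqref{order}. This contradicts $G_n(S_n)\le0$.

All limits as $n\to\infty$ below are uniform over these limit sequences. Consider the transforms \eqref{transform} of all functions that are bounded by $1$ in modulus and equal to $1$ on $(0,c)$. They form a compact family of holomorphic functions in $|\arg S|<\pi/4$, and none of them vanishes identically. By Hurwitz's theorem, their numbers of zeros in any compact subinterval of $(0,\infty)$ are bounded. By \eqref{alt}, $G_n$ has at least $n-2$ zeros in $[S_{n-1},S_1]$. Hence, $S_n\to0$, and the depths satisfy $\epsilon_n\le CS_{n-1}\to0$.

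Now \eqref{sandwich} and the continuity of each $R_k$ give $Q_n/Q_{n-1}\to\lambda$ and $Q_n\ge c\lambda^{n-1}$. Therefore, $G_n(y/Q_n)\to G_*(y)$ locally uniformly. Since $G_n$ decreases to a nonpositive value on $[0,\hs_n]$, Lemma~\ref{lProfile} implies $Q_n\hs_n\to y_*$. Since $S_n<\hs_{n-1}$ and $G_n(S_n)\le0$, the same lemma implies $Q_nS_n\to y_*$.

We can thus choose $n_0$ such that every limit sequence satisfies the displayed inequalities of the lemma with $\kappa_1/2$. By compactness, they hold with $\kappa_1$ for small $\delta$.
\end{proof}

\subsection{The intermediate fronts}

Put $\beta=\lambda^{-1/4}$. Suppose that $1\le m<n$ and $|d_k|\le\kappa\le\frac12\log\lambda$ for $m<k\le n$. Then, uniformly for $0\le y\le2\lambda y_*$,
\begin{equation}\label{expand}
G_n\Big(\frac y{q_n}\Big)=G_*(y)-\frac{4y}{\sqrt\pi}\sum_{k=m+1}^nV_{n-k}(y)d_k+O\Big(\kappa\sum_{k=m+1}^n\beta^{n-k}|d_k|+\beta^{n-m}\Big).
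\end{equation}
To see this, write $q_{n-j}=q_n\lambda^{-j}e^{-\Delta_j}$, where $\Delta_j=d_n+\dots+d_{n-j+1}$. For $j<n-m$, Taylor's formula gives
$$
\erf(y\lambda^{-j}e^{-\Delta_j})=\erf(y\lambda^{-j})-\frac{2y}{\sqrt\pi}\,\omega_j(y)\Delta_j+O(\lambda^{-j/2}\Delta_j^2),
$$
and $\Delta_j^2\le j\kappa\sum_{i<j}|d_{n-i}|$. The remaining terms of \eqref{Gn} form an alternating sum of size $O(q_m/q_n)$. Summing over $j$ and changing the order of summation yields \eqref{expand}. Note also that $|V_i(y)|+|V_i'(y)|\le C\lambda^{-i}$.

Fix $0<\gamma<y_*(1-\lambda^{-1/2})$ such that $y_*$ is the only zero of $G_*$ in $[0,\lambda(y_*+\gamma)]$. Let $0<\kappa_1\le\kappa\le\gamma$ be small numbers, to be chosen below. Take $k_0$ with $\beta^{k_0}\le\kappa_1$, take $n_0$ from Lemma~\ref{lFirst}, and put $m=n_0-k_0$. We prove by induction on $n\ge n_0$ that
\begin{equation}\label{hyp}
n\le N,\qquad |d_k|\le\kappa\quad(m<k\le n),\qquad |y_n-y_*|\le\gamma ,
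\end{equation}
as long as $q_{n-1}\le\kappa_1$. The case $n=n_0$ is Lemma~\ref{lFirst}. Assume \eqref{hyp} for $n-1$. In the next two steps, the constants do not depend on $\kappa$, $\kappa_1$, or $n_0$.

{\em Step 1: a rough estimate.} Here $o(1)$ refers to $\kappa\to0$. By \eqref{Gn}, by \eqref{expand} for $n-1$, and by \eqref{funceq},
\begin{equation}\label{rough}
G_n\Big(\frac y{\lambda q_{n-1}}\Big)=2\erfc(e^{d_n}y)-2\erfc y+G_*(y)+o(1),\qquad 0\le y\le\lambda(y_*+\gamma).
\end{equation}
Use \eqref{B} at $s=y_*/(\lambda q_{n-1})\le s_{n-1}$. The error term there is at most $C(h/q_{n-1}+q_{n-1})\le C\kappa_1$. So \eqref{rough} gives $d_n\le o(1)$. In particular, $q_n\le2\lambda q_{n-1}<\ell$, and $n\le N$.

Now take $y=\lambda q_{n-1}s_n$. By \eqref{A} and $s_n<s_{n-1}$, we have $c\le y\le\lambda(y_*+\gamma)$ and $G_n(s_n)\le C\kappa_1$. In \eqref{rough}, the difference of the first two terms is at least $-o(1)$, and $G_*(y)\ge0$. Hence, both are $o(1)$. We conclude that
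$$
|d_n|+|y_n-y_*|\le\kappa',\qquad\text{where }\kappa\le\kappa'=\kappa'(\kappa)\to0\text{ as }\kappa\to0 .
$$
We take $\kappa$ so small that $\kappa'\le\min(\gamma,\frac12\log\lambda)$.

{\em Step 2: a linear estimate.} Apply \eqref{expand} with $\kappa'$ in place of $\kappa$. Combine it with \eqref{B} at $y=y_*$, which is allowed because $y_*/q_n\le s_{n-1}$, and with \eqref{A} at $y=y_n$. Since $G_*(y_*)=0\le G_*(y_n)$, we obtain
\begin{equation}\label{linear}
\Big|\sum_{k=m+1}^nV_{n-k}(y_*)d_k\Big|+G_*(y_n)\le C\Big(\kappa'\sum_{k=m+1}^n\beta^{n-k}|d_k|+\beta^{n-m}+\frac h{q_n}+q_n\Big).
\end{equation}
The same inequality holds with $n$ replaced by any $j\in(n_0,n]$. Fix $\theta\in(\max(\beta,\theta_0),1)$, and put
$$
\pi_j=\kappa_1\theta^{j-n_0}+q_{j-1},\qquad M=\max_{n_0<j\le n}|d_j|/\pi_j .
$$
As $q_j$ increases, $\sum_{k=n_0+1}^j\max(\beta,\theta_0)^{j-k}\pi_k\le C\pi_j$. The terms with $k\le n_0$ and the last three terms in \eqref{linear}, written for $j$, are bounded by $C\pi_j$. Therefore,
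$$
\Big|\sum_{k=n_0+1}^jV_{j-k}(y_*)d_k\Big|\le C(\kappa'M+1)\pi_j,\qquad n_0<j\le n.
$$
We invert this convolution by Lemma~\ref{lStab} and get $M\le C_1(\kappa'M+1)$. Fix $\kappa$ so that $C_1\kappa'\le1/2$. Then $|d_n|\le2C_1\pi_n\le4C_1\kappa_1$. Fixing $\kappa_1\le\kappa/(4C_1)$, we obtain \eqref{hyp} for $n$.

From now on, $\kappa$, $\kappa_1$, and $n_0$ are fixed. Let $n_*$ be the first index with $q_{n_*}>\kappa_1$. For small $\delta$, we have $n_0+2\le n_*\le N$. The bound on $M$, inequality \eqref{linear}, and $G_*''(y_*)>0$ give
\begin{equation}\label{final}
|d_n|+|y_n-y_*|^2\le C(\theta^n+q_n),\qquad 2\le n\le n_* .
\end{equation}
For $n\le n_0$, this follows from Lemma~\ref{lFirst}. Since $q_n$ grows at least geometrically for $n_0\le n\le n_*$, we have $\sum_{n\le n_*}|d_n|\le C$. Hence,
\begin{equation}\label{nstar}
ch\lambda^n\le q_n\le Ch\lambda^n\quad(1\le n\le n_*),\qquad \Big|n_*-\frac{\log(1/h)}{\log\lambda}\Big|\le C .
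\end{equation}

\subsection{The last fronts and completion of the proof}

It remains to show that $N-n_*\le C$, uniformly in $T$. Put $F(t)=\int_0^\ell r_Np\,d\xi$. For $1\le n\le N$,
$$
(-1)^nF(t_n)=\Gamma_n(t_n)-2\int_{\{r_N\ne r_n\}}p(\xi,t_n)\,d\xi\le0 .
$$
Let $n_1=n_*-2$. By \eqref{hyp} and \eqref{nstar}, we have $c\le Dt_{n_1}\le C$ for small $\delta$. The set $\{r_N\ne r_{n_1}\}$ contains $(q_{n_*-1},q_{n_*})$. So \eqref{fold}, \eqref{L1}, and \eqref{hyp} give $|F(t_{n_1})|\ge c$.

We approximate $F$ by a polynomial in $\zeta(t)=e^{-\nu Dt}$, where $\nu=\pi^2/\ell^2$. By \eqref{eqp}, the coefficients $p_k(t)=\int_0^\ell p\cos(k\pi\xi/\ell)\,d\xi$ satisfy
$$
\dot p_k=-\nu k^2Dp_k+g_k,\qquad |g_k|\le e^{-\mu t},\qquad |p_k(0)|\le1 .
$$
If $\nu k^2D\le\mu/2$, then $p_k=B_k\zeta^{k^2}+O(e^{-\mu t})$, where $B_k=p_k(0)+\int_0^\infty e^{\nu k^2Dt}g_k\,dt$ is bounded. There are $O(D^{-1/2})$ such $k$. For the other $k$ and $t\ge1$, Duhamel's formula gives $|p_k|\le Ck^{-2}D^{-1}e^{-\mu t/4}$. The cosine coefficients of $r_N$ are bounded by $2$. Consequently, there is a real polynomial $\Phi$, with coefficients bounded by $C$, such that for small $\delta$,
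\begin{equation}\label{poly}
|F(t)-\Phi(\zeta(t))|\le CD^{-1}e^{-\mu t/4}\le e^{-\mu t/8},\qquad t\ge t_{n_1}.
\end{equation}

The point $\zeta_1=\zeta(t_{n_1})$ lies in $[c,1-c]$, and $|\Phi(\zeta_1)|\ge c$. Also, $|\Phi|\le C$ in the disc $|\zeta|\le(2+\zeta_1)/3$. By Jensen's inequality, the number $M_0$ of zeros $z_i$ of $\Phi$ in $|\zeta|\le(1+\zeta_1)/2$ is at most $C$. Dividing by the Blaschke factors of these zeros and applying Harnack's inequality, we get
$$
|\Phi(\zeta)|\ge c\prod_{i=1}^{M_0}|\zeta-z_i|,\qquad 0\le\zeta\le\zeta_1 .
$$

Call $n\in[n_1,N]$ {\em exceptional} if $(-1)^n\Phi(\zeta(t_n))\ge0$. In that case, $|\Phi(\zeta(t_n))|\le e^{-\mu t_n/8}$ by \eqref{poly}. So $\zeta(t_n)$ is within $Ce^{-ct_n}$ of some $z_i$. On the other hand, \eqref{momA} gives
$$
\zeta(t_n)-\zeta(t_{n'})\ge cDe^{-\nu Dt_n},\qquad n<n'\le N.
$$
As $t_n\ge c/D$, this exceeds $2Ce^{-ct_n}$ for small $D$. Hence, different exceptional indices correspond to different zeros, and there are at most $M_0$ such indices. If neither $n$ nor $n+1$ is exceptional, then $\Phi$ has a zero in $(\zeta(t_{n+1}),\zeta(t_n))$. Therefore, $N-n_1\le3M_0\le C$.

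Together with \eqref{nstar}, this proves \eqref{count}. For $n\le n_*$, the bounds on $q_n$ and \eqref{geom} follow from \eqref{final} and \eqref{nstar}. For $n>n_*$, they are immediate, since $\kappa_1\le q_n\le\ell$, $s_n\le C$, and $n-n_*\le C$. Finally, \eqref{sup} and \eqref{duh} show that $\int_0^qp\,d\xi<1/2$ for a small fixed $q$ and all $t\ge1/D$. By (S), no relay in $(0,q)$ switches after the moment $1/D$. So the fronts in $(0,q)$ do not depend on $T$. \qed

\end{document}
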